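\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Convergence Time of Opinion Dynamics with Memory in Populations of Unknown Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the self-stabilizing bit-dissemination problem, $n$ agents must adopt the opinion of a single informed agent, starting from any configuration. We consider agents who act asynchronously and see nothing but the opinions in a random sample. They are known to need linear time if they have no memory. We prove polynomial lower bounds for agents with memory. Every protocol that does not depend on $n$, and converges in polynomial time, needs time $\Omega(n^{1/4})$, even if its memory is unbounded. A finite-state protocol with small samples that does depend on $n$ needs time $n^{\Omega(1)}$ unless its memory takes time $\Omega(\log n)$ to relax. A four-state protocol shows that this threshold is sharp up to a constant factor. As a result, polylogarithmic convergence is possible if and only if the agents know $\log\log n$ up to a constant factor.
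\end{abstract}

\section{Introduction}

\noindent A group often has to act on information that only one of its members holds. The self-stabilizing bit-dissemination problem of \citet{BKN} is a simple model of this situation. Each of $n$ agents holds a binary opinion. One agent, the source, always holds the correct one. The others repeatedly sample a few agents at random, cannot recognize the source, and must eventually adopt its opinion for good. Their initial opinions and the initial contents of their memory are chosen by an adversary. Communication is called \emph{passive} if a sample reveals only the opinions of the sampled agents \citep{KV}. This is the natural assumption for animals that watch one another's choices.

\citet{Bec23} ask what minimal resources make passive dissemination fast. They work in the asynchronous model, in which agents revise one at a time and a unit of time corresponds to $n$ revisions. They prove that every memoryless rule needs expected time $\Omega(n)$ and that the voter rule takes $O(n\log n)$. The case of agents with memory is left open, although their simulations suggest that a rule with $\Theta(\log n)$ samples and $\Theta(\log\log n)$ bits takes polylogarithmic time. When all agents revise simultaneously, polylogarithmic time is achieved by the trend-following rule of \citet{KV} and by the minority rule with large samples (\citealp{Bec24}; see \citealp{Min26} for smaller samples). Memoryless rules with bounded samples still need almost linear time in that model \citep{DV}.

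All of these fast rules are tuned to the size of the population. As \citet{DV} point out, such knowledge is often unrealistic. It is also unnecessary when agents can read one another's states: \citet{DK} give a single finite-state protocol that takes time $O(\log^2 n)$ for every $n$. Can memory make up for ignorance of $n$ under passive communication as well? To our knowledge, no superlogarithmic lower bound was known for passive agents with even one bit of memory.

We answer this question for the asynchronous model, and the answer is no. Any single protocol either needs time $\Omega(n^{1/4})$ for all large $n$ or needs time $e^{\sqrt n}$ for all large $n$. No restriction is placed on memory or on computation. Passive communication is therefore exponentially slower than active communication when $n$ is unknown. The result is quantitative: a protocol that takes polylogarithmic time at size $n$, with polylogarithmic samples, is already extremely slow at size $\exp((\log n)^{O(1)})$. In this sense the agents must know $\log\log n$ up to a constant factor.

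We then identify what this knowledge is needed for. Even if a finite-state protocol is designed for one value of $n$, it needs polynomial time unless the state of an agent who sees only unanimous samples takes time $\Omega(\log n)$ to relax. In particular, $\Omega(\log\log n)$ states are needed if the positive transition probabilities are bounded below. Both requirements are sharp. They are met by a four-state protocol in which opinions adjust quickly and a hidden preference adjusts slowly.

The intuition for the lower bounds is as follows. Suppose that almost everybody holds opinion 1, and call opinion 0 dissent. An agent who sees a dissenter may later dissent in turn, so dissent has a reproduction number, which depends on what the agents remember. If the source holds 0, this number must soon exceed one, or the source will be ignored. If the source holds 1, dissent must be allowed to die out, which takes time of order $\log n$. A protocol that works in very large populations therefore has memory configurations under which the reproduction number stays at most one for a long time. The adversary plants such a configuration in a smaller population whose source holds 0. The protocol might try to escape by making the reproduction number oscillate quickly. Asynchrony prevents this, because agents who see nothing new drift out of step.

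For memoryless rules, \citet{Bec23} and \citet{DV} also exploit the conflict between the two possible sources, but their arguments rely on the population state being one-dimensional. Moving memory states from one execution to another is a standard device, which \citet{KV} use for conflicting sources. Our Lemma \ref{barrier} uses a perturbed Lyapunov function in the manner of \citet{Kushner}. On the positive side, \citet{BKN} observe that a common clock of period $\Theta(\log n)$ solves the passive problem, and \citet{DK} spread information by oscillations. The oscillation in our four-state protocol is the one that \citet{Loginov} obtains from coordination with slow negative feedback on payoffs.

Section \ref{model} sets up the model and defines the reproduction number. Section \ref{unknown} proves the lower bound for populations of unknown size. Section \ref{speed} locates the threshold for the relaxation time, and Section \ref{concl} concludes.

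\section{The Model}\label{model}

\noindent We first describe the protocols. We then introduce two functions of an agent's state that govern the dynamics near a consensus.

\subsection{Protocols and Convergence Time}

There are $n\ge2$ agents: a source, which always displays the correct opinion $z\in\{0,1\}$, and $m=n-1$ followers. A \emph{protocol} consists of a finite or countable set of states $S$, a map $o$ from $S$ onto $\{0,1\}$, a sample size $\ell\ge1$, and a stochastic matrix $K_\omega$ on $S$ for each $\omega\in\{0,1\}^\ell$. A follower in state $s$ displays the opinion $o(s)$.

The followers have independent Poisson clocks of rate 1. When its clock rings, a follower draws $\ell$ of the $n$ agents uniformly with replacement, sees the list $\omega$ of their opinions, and moves from $s$ to $s'$ with probability $K_\omega(s,s')$. If the source is given an idle clock, the order of the rings is the sequential scheduler of \citet{Bec23}, and the number of steps up to time $t$ is Poisson with mean $nt$.

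Let $\tau$ be the first time from which all agents display $z$ forever. The \emph{convergence time} of the protocol is
\[
T(n)=\inf\big\{t:\ \PP(\tau\le t)\ge\tfrac12\text{ for both values of $z$ and all initial states}\big\}.
\]
Lower bounds on $T(n)$ also apply to convergence with high probability and, up to a factor of 2, to the worst-case expectation of $\tau$. A protocol can be run at every size $n$. A rule that uses the value of $n$ is, in our terms, a family of protocols.

\subsection{Undisturbed Agents}

Let $P=K_{(1,\dots,1)}$, and let $Q$ be the sum of the $\ell$ matrices $K_\omega$ for which $\omega$ contains exactly one 0. An agent who sees only the opinion 1 is \emph{undisturbed}. Its state is a Markov chain with semigroup $H_t=e^{t(P-I)}$. We write $\mu f$ for the mean of a function $f$ under a distribution $\mu$ on $S$.

We realize each update as a function of the state, the sample, and a fresh uniform random variable. The \emph{undisturbed copy} of a follower, started at a given time, has the same state at that time and uses the same clock and uniform variables, but treats every sample as $(1,\dots,1)$. Given their starting states, the copies are independent. A follower coincides with its copy until it first samples a 0.

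The first lemma expresses the fact that undisturbed agents drift out of step.

\begin{lemma}\label{smooth}
If $0\le f\le1$, then $|\mu H_{W+u}f-\mu H_Wf|\le u/\sqrt W$ for every distribution $\mu$ and all $W>0$, $u\ge0$.
\end{lemma}
\begin{proof}
We have $H_t=\sum_jp_j(t)P^j$ with $p_j(t)=e^{-t}t^j/j!$, and $p_j'(t)=p_j(t)(j-t)/t$. The Poisson distribution has variance $t$, so $\sum_j|p_j'(t)|\le t^{-1/2}$ by the Cauchy--Schwarz inequality. Integrate over $[W,W+u]$.
\end{proof}

\subsection{The Reproduction Number of Dissent}

Let $d$ be the indicator of the states that display 0. For a discount rate $\lambda\in(0,1]$ define
\[
D=\int_0^\infty e^{-\lambda t}H_td\,dt,\qquad R=QD.
\]
Thus $D(s)$ is the expected discounted time that an undisturbed agent starting from $s$ spends in dissent, and $R(s)$ measures the dissent that follows the sight of one dissenter. The definitions give
\begin{align}\label{basic}
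0\le D\le1/\lambda,\qquad 0\le R\le\ell/\lambda,\qquad(1+\lambda)D=d+PD,\qquad H_tD\le e^{\lambda t}D.
\end{align}
For a configuration of the population, let $\mu$ be the empirical distribution of the followers' states, and let $x$ be the share of all $n$ agents who display 0. Put
\[
w=\mu d,\qquad v=\mu D,\qquad\rho=\mu R.
\]
We call $\rho$ the reproduction number. By \eqref{basic}, $w\le2v$ and $\mu PD\le2v$.

Let $P_x$ be the mean of $K_\omega$ when the entries of $\omega$ are independent and equal to 0 with probability $x$. The generator $\LL$ of the population process satisfies $\LL(\mu f)=\mu(P_x-I)f$ for bounded $f$.

\begin{lemma}\label{drift}
In every configuration, $|\LL v-(\lambda v-w+x\rho)|\le2\ell xv+\ell^2x^2/\lambda$.
\end{lemma}
\begin{proof}
The matrix $P_x$ is the sum of $(1-x)^\ell P$, of $x(1-x)^{\ell-1}Q$, and of a nonnegative matrix whose row sums are at most $\ell^2x^2$. Hence
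\[
(1-\ell x)(\mu PD+x\rho)\le\mu P_xD\le\mu PD+x\rho+\ell^2x^2/\lambda.
\]
Subtract $v$, and use $\mu PD-v=\lambda v-w$, $\mu PD\le2v$ and $\rho\le\ell/\lambda$.
\end{proof}

\section{Populations of Unknown Size}\label{unknown}

We prove two lemmas, one for each opinion of the source. The first says that a memory distribution whose reproduction number stays at most one traps the population near the wrong consensus. Throughout, let
\[
\eta=\frac{\lambda^3}{10^4\,\ell^2}.
\]

\begin{lemma}\label{trap}
Suppose that a distribution $\pi$ on $S$ satisfies $\pi D\le\eta/100$ and $\pi H_uR\le1$ for all $u\in[0,1/\lambda]$. Then $T(n)\ge1/\lambda$ for all $n\ge10^6\ell^2/\lambda^4$.
\end{lemma}
\begin{proof}
Let $z=0$ and draw the initial states independently from $\pi$. Put $t=1/\lambda$, and let $\sigma$ be the first time at which $v\ge\eta$. The assumption on $n$ says that $1/n\le\lambda\eta/100$. Before $\sigma$ we have $x\le w+1/n\le3\eta$, so the error term in Lemma \ref{drift} is at most $15\ell^2\eta^2/\lambda\le\lambda\eta/100$. Moreover $-w+x\rho\le1/n+x(\rho-1)$. Therefore, before $\sigma$,
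\begin{align}\label{up}
\LL v-\lambda v\le\lambda\eta/50+3\eta(\rho-1)_+.
\end{align}

To bound the last term, start the undisturbed copies at time 0. For $u\le t$ let $\hat\rho_u$ be the average of $R$ over the copies at time $u$. It is an average of $m$ independent variables with values in $[0,\ell/\lambda]$ and mean $\pi H_uR\le1$, so its variance is at most $\ell/(\lambda m)$. Before $\sigma$ a given follower samples a 0 at rate at most $3\ell\eta$. The probability that $u<\sigma$ and the follower differs from its copy at time $u$ is thus at most $3\ell\eta/\lambda$. Since $m\ge n/2$,
\[
\EE\big[(\rho_u-1)_+\,;\,u<\sigma\big]\le\sqrt{\frac{\ell}{\lambda m}}+\frac\ell\lambda\cdot\frac{3\ell\eta}\lambda\le0.0015\lambda+0.0003\lambda\le0.002\lambda.
\]

Dynkin's formula and \eqref{up} now give
\[
\EE\big[e^{-\lambda(t\wedge\sigma)}v_{t\wedge\sigma}\big]\le\eta/100+t\,(\lambda\eta/50+0.006\lambda\eta)=0.036\eta.
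\]
The left-hand side is at least $e^{-1}\eta\,\PP(\sigma\le t)$, so $\PP(\sigma\le t)<1/10$. If $\sigma>t$, then $x_t\le3\eta<1$ and hence $\tau>t$. Thus $\PP(\tau\le t)<1/10$, and the same bound holds for some deterministic choice of the initial states.
\end{proof}
\bigskip

The fourth power has a simple explanation. When dissent just reproduces itself, the source creates about $t$ dissenters by time $t$, and they are seen about $t^2$ times in total. As long as $t^2\ll\sqrt n$, it is unlikely that anybody has seen dissent twice, so there is nothing that a large memory could combine.

The second lemma treats the opposite case. If the reproduction number always recovers to about one, then a large population cannot reach the correct consensus.

\begin{lemma}\label{barrier}
There is an absolute constant $C_0\ge1$ with the following property. Let $W\ge1$, $A\ge0$ and $\varepsilon\in(0,1]$. Suppose that every distribution $\mu$ on $S$ with $\mu D\le\varepsilon$ satisfies
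\begin{align}\label{recover}
\mu H_WR\ge1-\lambda/4\qquad\text{and}\qquad\int_0^W(1-\mu H_uR)_+\,du\le A.
\end{align}
Put $B=2\ell We^A/(\lambda\varepsilon)$. Then $T(n)\ge e^{\sqrt n}$ for all $n\ge B^{C_0}$.
\end{lemma}
\begin{proof}
Let $z=1$ and start all followers in a state that displays 0, so that $v_0\ge1/2$. Put
\[
a=\frac{\varepsilon\lambda^2}{10^3\ell^2W},\qquad b=\frac{a}{4e^{2A+1}},\qquad J=\frac2{\lambda b}+\frac{2W\ell}{\lambda^2},\qquad\kappa=2\sqrt n.
\]
Since $B\ge2$, the numbers $1/\lambda$, $1/b$ and $J$ are bounded by an absolute power of $B$. We can therefore choose $C_0$ so that $n\ge B^{C_0}$ implies
\begin{align}\label{large}
\frac1{\lambda m}\le\frac b2,\qquad\frac2n+\frac{\kappa J^2}m\le\frac\lambda{10},\qquad ne^{-\sqrt n}+e^{-\lambda mb}<\frac14.
\end{align}

We first construct a Lyapunov function. For $y\ge0$ let
\[
\phi(y)=\int_y^\infty\min\Big\{2,\ \frac8\lambda\Big(1-\frac\lambda4-\xi\Big)_+\Big\}\,d\xi.
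\]
Then $|\phi'|\le2$, the derivative $\phi'$ has Lipschitz constant $8/\lambda$, and $\phi(y)=0$ for $y\ge1-\lambda/4$. Also $\phi\ge0$ and
\begin{align}\label{phi}
2(1-y)_+-3\lambda/4\le\phi(y)\le2(1-y)_+.
\end{align}
For configurations with $0<v\le a$ define
\[
\Psi=\int_0^W\phi(\mu H_uR)\,du,\qquad F=\log v-\Psi.
\]
Since $a\le\varepsilon$, assumption \eqref{recover} gives $0\le\Psi\le2A$ and $\phi(\mu H_WR)=0$ in these configurations.

Next we estimate $\LL F$ when $b\le v\le a/2$. One update changes $v$ by at most $1/(\lambda m)\le b/2$, and it changes each $\mu H_uR$ by at most $\ell/(\lambda m)$. Hence it changes $F$ by at most $J/m$, and the change differs from its first-order Taylor approximation by at most
\[
\frac1{(\lambda mb)^2}+\frac{4W\ell^2}{\lambda^3m^2}\le\frac{J^2}{m^2}.
\]
Updates occur at total rate $m$, so
\begin{align}\label{LF}
\LL F\ge\frac{\LL v}v-\int_0^W\phi'(\mu H_uR)\,\mu(P_x-I)H_uR\,du-\frac{J^2}m.
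\end{align}
The source displays 1, so $x=(1-1/n)w\le2v$ and $-w+x\rho\ge-2v/n-2v(1-\rho)_+$. Lemma \ref{drift} then gives
\[
\frac{\LL v}v\ge\lambda-2(1-\rho)_+-\frac2n-\frac{8\ell^2a}\lambda.
\]
A sample contains a 0 with probability at most $\ell x$, so $|\mu(P_x-P)H_uR|\le2\ell^2a/\lambda$. Replacing $P_x$ by $P$ therefore changes the integral in \eqref{LF} by at most $4W\ell^2a/\lambda$. After this replacement the integrand is the derivative of $\phi(\mu H_uR)$ with respect to $u$, and the integral equals $\phi(\mu H_WR)-\phi(\rho)=-\phi(\rho)$. Using \eqref{phi} and \eqref{large}, we obtain
\[
\LL F\ge\frac\lambda4-\frac{12W\ell^2a}\lambda-\frac2n-\frac{J^2}m\ge\frac\lambda8.
\]
By \eqref{large} we have $\kappa J/m\le1$. As $e^{-y}\le1-y+y^2$ for $|y|\le1$, it follows that
\begin{align}\label{super}
\LL e^{-\kappa F}\le e^{-\kappa F}\Big(-\frac{\kappa\lambda}8+\frac{\kappa^2J^2}m\Big)\le0\qquad\text{whenever }b\le v\le a/2.
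\end{align}

We now show that $v$ stays above $b$ for a long time. Let $G=e^{-\kappa F}$ if $0<v\le a$, and $G=0$ if $v>a$. Put $G_*=(4e^{2A}/a)^\kappa$. If $b\le v\le a/2$, then one update cannot take $v$ above $a$, so $\LL G\le0$ by \eqref{super}. If $v>a/2$, then after one update $v\ge a/4$ and $G\le G_*$, so $\LL G\le mG_*$. Let $\sigma$ be the first time at which $v<b$. The function $G$ is bounded up to time $\sigma$, it vanishes at time 0, and at time $\sigma$ it is at least $b^{-\kappa}=e^\kappa G_*$. For $t=e^{\sqrt n}$ Dynkin's formula gives
\[
\PP(\sigma\le t)\le tme^{-\kappa}\le ne^{-\sqrt n}.
\]

Finally, condition on a configuration at time $t$ with $v\ge b$, and start the undisturbed copies at that time. If $\tau\le t$, then no later sample contains a 0. The followers then coincide with their copies forever, so no copy ever displays 0. But the copies are independent, and by the definition of $D$ a copy starting from $s$ displays 0 at some time with probability at least $\lambda D(s)$. The conditional probability of $\tau\le t$ is thus at most $e^{-\lambda mv}\le e^{-\lambda mb}$. By \eqref{large}, $\PP(\tau\le t)<1/4$.
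\end{proof}
\bigskip

The term $\Psi$ measures how much dissent the current memory can still suppress before its reproduction number recovers. This capacity is at most $2A$, and it is not replenished while dissent is rare. Once $v$ is small, it can therefore fall by a further factor of only about $e^{2A}$, which is not enough in a large population.

Proposition \ref{main} shows that every protocol falls under one of the two lemmas.

\begin{prop}\label{main}
There is an absolute constant $C$ such that the following statements hold for every protocol.\\
(i) For each $t\ge1$, either $T(n)\ge t$ for all $n\ge C\ell^2t^4$, or $T(N)\ge e^{\sqrt N}$ for all $N\ge\exp(C\ell^2t^6)$.\\
(ii) If $T(N)<e^{\sqrt N}$ for infinitely many $N$, then $T(n)\ge\big(n/(C\ell^2)\big)^{1/4}$ for all $n\ge C\ell^2$.\\
(iii) Let $k\ge1$, and let $n$ exceed a constant that depends only on $k$. If $\ell\le(\log n)^k$ and $T(n)\le(\log n)^k$, then $T(N)\ge e^{\sqrt N}$ whenever $\log\log N\ge9k\log\log n$.
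\end{prop}
\begin{proof}
(i) Put $\lambda=1/t$, $W=16\ell^2t^6$ and $\varepsilon=e^{-\lambda W}\eta/100$. Suppose first that some distribution $\mu$ satisfies $\mu D\le\varepsilon$ and $\mu H_WR<1-\lambda/4$, and let $\pi=\mu H_W$. By \eqref{basic}, $\pi D\le\eta/100$. Lemma \ref{smooth}, applied to $\lambda R/\ell$, shows that for $u\le1/\lambda$
\[
\pi H_uR\le1-\frac\lambda4+\frac\ell\lambda\cdot\frac1{\lambda\sqrt W}=1.
\]
Lemma \ref{trap} then gives the first alternative.

If there is no such $\mu$, then \eqref{recover} holds with $A=W$, because the integrand is at most 1. The number $B$ of Lemma \ref{barrier} equals $2\cdot10^6\ell^3t^4We^{(1+\lambda)W}$, so $\log B=O(W)$. That lemma gives the second alternative.\smallskip

(ii) The second alternative fails for every $t$. Take $t=(n/(C\ell^2))^{1/4}$ in the first.\smallskip

(iii) Take $t=2(\log n)^k$. For large $n$ we have $n\ge C\ell^2t^4$, while $T(n)<t$. Hence the second alternative holds. For large $n$ we also have $C\ell^2t^6\le64C(\log n)^{8k}\le(\log n)^{9k}$.
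\end{proof}
\bigskip

One might hope to avoid this result by letting the agents estimate $n$ as they go, for instance by doubling a guess after each failure. Such rules are protocols with a countable state space, so the proposition covers them. Informally, the adversary can start the agents with a guess that is much too large, and near a consensus they see too little to correct it.

\section{Fast and Slow Memory}\label{speed}

We now allow the protocol to depend on $n$. We show that it must operate on a second time scale of length at least of order $\log n$, and that one bit which changes on this time scale is enough.

\subsection{Fast Memory}

If $S$ is finite, the limit $H_\infty=\lim_{t\to\infty}H_t$ exists. We do not assume that $P$ is irreducible, so the rows of $H_\infty$ may differ. Define the \emph{relaxation time} of the protocol by
\[
\theta=\min\big\{t\ge1:\ H_t\ge\tfrac12H_\infty\text{ entrywise}\big\}.
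\]

\begin{prop}\label{fast}
There are absolute constants $c>0$ and $n_0$ such that the following statements hold for every $n\ge n_0$ and every finite-state protocol with $\ell\le n^c$.\\
(i) If $\theta\le c\log n$, then $T(n)\ge n^c$.\\
(ii) If $T(n)<n^c$ and all positive entries of $P$ are at least $p>0$, then $|S|\log(e/p)\ge\frac12\log(c\log n)$.
\end{prop}
\begin{proof}
We first observe that, for $t>0$ and $\delta\in(0,1)$,
\begin{align}\label{double}
H_t\ge\delta H_\infty\quad\text{implies}\quad H_u\ge\big(1-(1-\delta)^{\lfloor u/t\rfloor}\big)H_\infty\text{ for all }u\ge0.
\end{align}
Indeed, write $H_t=\delta H_\infty+(1-\delta)\Lambda$ with $\Lambda$ stochastic. From $H_tH_\infty=H_\infty H_t=H_\infty^2=H_\infty$ we get $\Lambda H_\infty=H_\infty\Lambda=H_\infty$. Hence $H_{jt}=(1-(1-\delta)^j)H_\infty+(1-\delta)^j\Lambda^j$, and it remains to multiply by $H_{u-jt}$ with $j=\lfloor u/t\rfloor$.\smallskip

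(i) Put $c=1/(10C_0)$, $\lambda=n^{-c}$ and $\varepsilon=\eta/600$, and note that $\lambda\theta\le1$. If $\mu D\le\varepsilon$, then $\pi=\mu H_\infty$ is stationary for $H$ and
\[
\pi D\le2\mu H_\theta D\le2e\varepsilon\le\eta/100.
\]
If $\pi R\le1$ for one such $\mu$, then Lemma \ref{trap} gives $T(n)\ge n^c$, since $10^6\ell^2/\lambda^4\le10^6n^{6c}\le n$ for large $n$.

Otherwise \eqref{double} and $R\ge0$ give $\mu H_uR\ge1-2^{-\lfloor u/\theta\rfloor}$ for every $\mu$ with $\mu D\le\varepsilon$. Then \eqref{recover} holds with $W=\theta\lceil\log_2(4/\lambda)\rceil$ and $A=2\theta$. We have $e^A\le n^{2c}$ and $1/\varepsilon=O(n^{5c})$, so $B=O(n^{9c}\log^2n)$. Thus $B^{C_0}\le n$ for large $n$, and Lemma \ref{barrier} gives $T(n)\ge e^{\sqrt n}\ge n^c$.\smallskip

(ii) Let $k=|S|$. If $H_\infty(s,s')>0$, then $P^j(s,s')\ge p^j$ for some $0\le j<k$, and so $H_k(s,s')\ge e^{-k}(k^j/j!)\,p^j\ge(p/e)^k$. Hence $H_k\ge(p/e)^kH_\infty$, and \eqref{double} gives
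\[
\theta\le k\lceil(e/p)^k\rceil\le2k(e/p)^k\le(e/p)^{2k}.
\]
By (i), $\theta>c\log n$.
\end{proof}
\bigskip

A fast protocol with boundedly many states must therefore use transition probabilities as small as $(\log n)^{-\Omega(1)}$. One whose positive transition probabilities are bounded below must have $\Omega(\log\log n)$ states.

\subsection{Slow Memory}

To see that the two requirements are sharp, consider the following protocol with a parameter $M\ge1$. The state of a follower consists of its opinion and a hidden preference in $\{0,1\}$. It samples three opinions $\omega_1,\omega_2,\omega_3$. If $\omega_1=\omega_2$, it adopts this opinion. Otherwise it adopts $\omega_3$ with probability $1/3$ and its preference with probability $2/3$. Afterwards, with probability $r=1/M$, it sets its preference to $1-\omega_1$. An undisturbed agent reaches its limiting state at its first reset, so $\theta\le M$.

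By symmetry we may take $z=1$. Let $X=nx$ be the number of agents who display 0. Once $X=0$ it stays 0. Let $q$ be the share of followers who prefer 0 minus the share who prefer 1, and put
\[
g=(2x-1+2q)/3.
\]
A uniformly chosen follower adopts 0 with probability
\[
x^2+2x(1-x)\Big(\frac x3+\frac{1+q}3\Big)=x+x(1-x)g.
\]
Therefore
\begin{align}\label{joint}
\LL X=mx(1-x)g-x,\qquad\LL q=r(1-2x-q)=r(q-3g).
\end{align}
Apart from the damping term $-rq$, the large-population limit of \eqref{joint} is the replicator dynamic with changing payoffs of \citet{Loginov}, who shows that its solutions spiral away from the steady state. We use this mechanism to carry the finite population from one consensus to the other.

For the rest of the section let $\gamma=10^{-3}$ and assume that
\begin{align}\label{range}
C_1\log n\le M\le\sqrt n,
\end{align}
where $C_1$ is a sufficiently large absolute constant. This forces $n$ to be large and $r$ to be small. All implicit constants are absolute and do not depend on $C_1$.

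We shall use three facts. First, a follower adopts an opinion only if it equals $\omega_1$ or $\omega_2$. So $X$ moves by $\pm1$ at total rate at most $4h(X)$, where $h(j)=j(n-j)/n$. Second, $q$ moves by $\pm2/m$ at total rate at most $rm$. The martingale $\Xi_t=q_t-q_0-\int_0^t\LL q\,du$ thus has variance at most $4rt/m$, and Doob's inequality gives
\begin{align}\label{doob}
\PP\Big(\sup_{t\le11M}|\Xi_t|>\gamma/4\Big)=O(1/n).
\end{align}
Third, if $\LL f\ge\delta>0$ before a stopping time $\sigma$, then $\EE\sigma\le(\max f-\min f)/\delta$ by Dynkin's formula.

\begin{lemma}\label{escape}
From any configuration, the expected time until $|g|\ge\gamma$ is $O(M\log n)$.
\end{lemma}
\begin{proof}
Suppose that $|g|<\gamma$, and let $U=g^2+q^2$. Let $V$ and $\Gamma$ be the sums of $(\Delta g)^2+(\Delta q)^2$ and of $(\Delta U)^2$ over all possible jumps, weighted by their rates. By \eqref{joint},
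\begin{align*}
\LL U&=\frac{4m}{3n}x(1-x)g^2-\frac{4xg}{3n}+r\Big(2q^2-\frac{14}3gq-4g^2\Big)+V\\
&\ge x(1-x)g^2+r(q^2-10g^2)-2\gamma/n+V.
\end{align*}
If $|q|\le1/8$, then $x\in[1/4,3/4]$, so $X$ jumps at rate at least $m/16$. At each such jump $n^{-2}=(\frac32\Delta g-\Delta q)^2\le\frac{13}4((\Delta g)^2+(\Delta q)^2)$, and hence $V\ge1/(70n)$. If $|q|>1/8$, we use $V\ge0$ and $r\ge n^{-1/2}$. This gives
\begin{align}\label{LU}
\LL U\ge\begin{cases}g^2/8+rq^2+1/(100n)&\text{if }|q|\le1/8,\\ r/100&\text{if }|q|>1/8.\end{cases}
\end{align}

All jumps of $g$ and $q$ have size $O(1/n)$, and $q$ jumps at rate at most $rm$. So $|\Delta U|=O(\sqrt U/n+n^{-2})$ and $\Gamma=O((g^2+rq^2+n^{-2})/n)$. Let $\tilde U=U+L/n$, where $L\ge1$ is an absolute constant. Then $|\Delta U|/\tilde U=O(n^{-1/2})$. Moreover $\Gamma/\tilde U\le\frac12\LL U$. In the first case of \eqref{LU} this holds once $L$ is large enough, because $\tilde U\ge L/n$. In the second case it holds because $\Gamma/\tilde U=O(1/n)$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
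\[
\LL\log\tilde U\ge\frac{\LL U}{\tilde U}-\frac\Gamma{\tilde U^2}\ge\frac{\LL U}{2\tilde U}=\Omega(r),
\]
where the last step uses \eqref{LU} again. The range of $\log\tilde U$ has length $O(\log n)$.
\end{proof}

\begin{lemma}\label{sweep}
If initially $g\le-\gamma$, then with probability at least $\gamma/32$ the process reaches $X=0$ within time $M$. If initially $g\ge\gamma$ and $X\ge1$, then with probability at least $\gamma/32$ it reaches $x\ge15/16$ within time $M$.
\end{lemma}
\begin{proof}
Let $Z=n-X$ in the first case and $Z=X$ in the second, so that $Z_0\ge1$. Let $\sigma$ be the first time at which the target is reached, or $Z<Z_0$, or $|q-q_0|>\gamma/2$. Before $\sigma$ we have $1\le Z\le n-1$, and $g$ keeps its sign with $|g|\ge\gamma/2$. In the second case we also have $x\le16h(Z)/n$. By \eqref{joint}, the rates $\alpha$ and $\beta$ at which $Z$ moves up and down satisfy
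\begin{align}\label{bias}
\alpha-\beta\ge\gamma h(Z)/4,\qquad\alpha+\beta\le4h(Z).
\end{align}
Put $\zeta=1-\gamma/16$. Then \eqref{bias} gives $\beta\le\zeta\alpha$, so $\LL\zeta^Z\le0$. By optional stopping, the probability of stopping with $Z<Z_0$ is at most $\zeta$.

Next let $L=32/\gamma$ and $f=\sum_{j=1}^Z(h(j)+L)^{-1}$. Before $\sigma$ we have $h(Z)\ge1/2$ and $h(Z+1)\le h(Z)+1$, so
\[
\LL f\ge\frac{\alpha(1-1/L)-\beta}{h(Z)+L}\ge\frac\gamma8\cdot\frac{h(Z)}{h(Z)+L}=\Omega(1).
\]
Since $0\le f=O(\log n)$, we get $\EE\sigma=O(\log n)$. If $C_1$ is large, then $\PP(\sigma>\gamma M/8)\le\gamma/64$. Because $|\LL q|\le2r$, \eqref{doob} shows that $|q-q_0|$ exceeds $\gamma/2$ by time $\gamma M/8$ with probability at most $\gamma/64$. The target is therefore reached by that time with probability at least $1-\zeta-\gamma/32=\gamma/32$.
\end{proof}

\begin{lemma}\label{turn}
If initially $x\ge15/16$, then with probability at least $1/2$ the process reaches $g\le-\gamma$ within time $11M$.
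\end{lemma}
\begin{proof}
Let $\sigma$ be the first time at which $x<7/8$ or $q<-1/4$. Before $\sigma$ we have $g\ge1/12$. If in addition $x\le15/16$, then \eqref{bias} holds for $Z=X$, so $\LL\zeta^X\le0$. If $x>15/16$, then $\LL\zeta^X\le n\zeta^{15n/16-1}$. By Dynkin's formula,
\[
\PP(\sigma\le3M,\ x_\sigma<7/8)\le(1+3Mn)\,\zeta^{n/16-1}.
\]
Exclude this event and the event in \eqref{doob}. For large $n$ their total probability is less than $1/2$.

Before $\sigma$ we have $\LL q=r(1-2x-q)\le-r/2$. If $\sigma>3M$, this would give $q_{3M}\le1-3/2+\gamma/4<-1/4$, a contradiction. So $\sigma\le3M$ and $q_\sigma<-1/4$.

Let $\sigma'$ be the first time from $\sigma$ on at which $q>-1/8$ or $g\le-\gamma$. Between $\sigma$ and $\sigma'$ we have $\LL q=r(q-3g)\le-r/10$, so
\[
q_t\le-\frac14-\frac{t-\sigma}{10M}+\frac\gamma2\qquad\text{for }\sigma\le t\le\min\{\sigma',11M\}.
\]
As $q\ge-1$, this forces $\sigma'<\sigma+8M\le11M$. It also gives $q_{\sigma'}<-1/8$, and hence $g_{\sigma'}\le-\gamma$.
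\end{proof}

\begin{prop}\label{slow}
If $M$ satisfies \eqref{range}, then the four-state protocol has $\EE\tau=O(M\log n)$ from every initial configuration. In particular, $T(n)=O(M\log n)$.
\end{prop}
\begin{proof}
By Lemma \ref{escape} and Markov's inequality, with probability at least $1/2$ the process reaches $|g|\ge\gamma$ within time $O(M\log n)$. If $X=0$ at that moment, we are done. If $g\le-\gamma$, we apply the first part of Lemma \ref{sweep}. Otherwise we apply, in turn, the second part of Lemma \ref{sweep}, Lemma \ref{turn}, and the first part of Lemma \ref{sweep}. By the strong Markov property, from any configuration the process reaches $X=0$ within time $O(M\log n)$ with probability at least $(\gamma/64)^2$. Repeating this over consecutive time intervals bounds $\EE\tau$.
\end{proof}
\bigskip

Taking $M=C_1\log n$ gives $\theta\le C_1\log n$ and $T(n)=O(\log^2n)$, so the threshold in Proposition \ref{fast}(i) is sharp up to a constant factor. For fixed $k\ge1$ and large $n$, taking $M=C_1(\log n)^k$ gives one protocol with $T(N)=O((\log N)^{k+1})$ for all $N$ such that
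\[
\log\log n\le\log\log N\le k\log\log n.
\]
By Proposition \ref{main}(iii), no protocol with polylogarithmic time and samples can serve a wider range of sizes, apart from the value of the constant factor.

\section{Conclusion}\label{concl}

We have studied how much memory helps agents who act asynchronously and observe only one another's opinions. If the agents have no information about the size of the population, then no amount of memory brings the convergence time below order $n^{1/4}$. If they know $\log\log n$ up to a constant factor, then one hidden bit gives polylogarithmic time, and a coarser estimate does not suffice. The estimate is needed to set a slow time scale. This scale must be long enough for dissent from the correct consensus to die out, and short enough for the wrong consensus to be abandoned quickly.

Several questions remain. First, we have not shown that the exponent $1/4$ is optimal. For protocols that do not depend on $n$, the best upper bound we know of is that of the voter rule. It is also possible that a fixed finite set of states forces almost linear time.

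Second, we do not know the exact constant factor in the required knowledge of $\log\log n$, or whether the threshold for the relaxation time has a sharp constant.

Finally, our lower bounds do not cover the synchronous model. There undisturbed agents can keep a common phase forever, so Lemma \ref{smooth} fails, and the moment at which an agent dissents can itself carry information.

\end{document}
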